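\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\operatorname}
\newcommand{\wG}{\widetilde G}

\title[Spectral non-uniqueness]{Spectral non-uniqueness of bi-invariant metrics on semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

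\begin{abstract}
We show that a bi-invariant metric on a compact semisimple Lie group need not be determined by its Laplace spectrum among the left-invariant metrics on that group.
This answers a question raised by Gordon, Schueth and Sutton and by Lauret.
The Killing metric on $\mathrm{SO}(4)^3$ is a counterexample, and there is a group with four simple factors on which every bi-invariant metric is a counterexample.
The examples are isospectral on forms of all degrees.
For groups locally isomorphic to $\mathrm{Sp}(m)^n$, we classify the left-invariant metrics that share all these spectra with the Killing metric, and we show that their largest possible number grows like $n^{(1+o(1))n}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{spectrum} $\spec(M,g)$ of a closed Riemannian manifold is the multiset of eigenvalues of its Laplace--Beltrami operator, and two manifolds with the same spectrum are \emph{isospectral}.
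We call them \emph{Hodge isospectral} if their Hodge Laplacians have the same spectrum on forms of each degree.

Isospectral manifolds need not be isometric, but symmetric spaces have long been expected to be recognizable from their spectra.
The model result is Tanno's theorem~\cite{Tanno73} on round spheres of dimension at most six.
Flat tori are exceptions (see \cite{ConwaySloane92}), so one excludes Euclidean factors.
Gordon, Schueth and Sutton~\cite[\S1]{GSS} accordingly speculated that a bi-invariant metric on a compact semisimple Lie group is determined by its spectrum.
Lauret~\cite[Question~1.1]{Lauret19} posed the problem within a restricted class of metrics.

\begin{question}\label{question}
Let $G$ be a compact connected semisimple Lie group.
Must a left-invariant metric on $G$ that is isospectral to a bi-invariant metric on $G$ be isometric to it?
\end{question}

More generally, Lauret and Rodr\'iguez~\cite[Question~1.2]{LauretRodriguez} asked whether every symmetric space of compact type is spectrally unique among the homogeneous metrics on its underlying manifold.

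Earlier work points to a positive answer.
Schueth~\cite{Schueth01} ruled out continuous isospectral deformations of a bi-invariant metric through left-invariant metrics.
Gordon, Schueth and Sutton~\cite{GSS} proved that every bi-invariant metric is spectrally isolated among left-invariant ones; see also \cite{GordonSutton10}.
Question~\ref{question} has a positive answer for $\SU(2)$ and $\SO(3)$ (\cite{Tanno73}, \cite{LinSchmidtSutton}) and for $\Sp(m)$ (\cite{Lauret19}).
Positive results for symmetric spaces that are not groups appear in \cite{BLP} and \cite{LauretRodriguez}.

Our main result answers these questions in the negative.
The \emph{Killing metric} $g_B$ is the bi-invariant metric given by minus the Killing form.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] On $G=\SO(4)^3$ there is a left-invariant metric that is Hodge isospectral to $g_B$ and is not isometric to any bi-invariant metric on $G$.
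\item[(b)] There is a compact connected Lie group $G$, with universal cover
\[
\SU(12)\times\SU(24)\times\SU(36)\times\SU(924),
\]
such that every bi-invariant metric on $G$ is Hodge isospectral to a left-invariant metric that is not isometric to any bi-invariant metric on $G$.
\end{enumerate}
\end{theorem}

The metric in (a) is explicit.
Write $\mathfrak{so}(4)^3=\mathfrak{su}(2)^6$, with the ideals of each copy of $\mathfrak{so}(4)$ listed consecutively.
The squared length of $(X_1,\dots,X_6)$ is then
\begin{equation}\label{eq:explicit}
|X_1|^2+|X_2-X_5|^2+|X_3|^2+|X_4-X_5|^2+|X_5-X_1|^2+|X_6-X_1|^2,
\end{equation}
where $|\cdot|$ is the Killing norm.
Part (b) shows that the phenomenon requires neither repeated simple factors nor a special choice of bi-invariant metric.

We next measure how badly uniqueness can fail.
Let $K$ be a compact simply connected simple Lie group.
Denote by $\nu_n(K)$ the largest number of pairwise non-isometric left-invariant metrics, on a single group with universal cover $K^n$, that are Hodge isospectral to the Killing metric of that group.

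\begin{theorem}\label{thm:count}
If a prime $p$ divides the order of the center of $K$, then, as $n\to\infty$,
\[
n^{\left(\frac1{p-1}-o(1)\right)n}\leq \nu_n(K)\leq 6^n(n+1)^{n-1}.
\]
In particular, $\nu_n(K)=n^{(1+o(1))n}$ if the center has even order, as it does for $K=\Sp(m)$.
\end{theorem}

The upper bound comes from a converse to our construction.
The tree metrics in its statement generalize \eqref{eq:explicit} and are defined in Section~\ref{sec:preliminaries}.

\begin{theorem}\label{thm:converse}
Let $g$ be a left-invariant metric on a compact connected semisimple Lie group $G$, and assume that $g$ is Hodge isospectral to $g_B$.
\begin{enumerate}
\item[(a)] If $G$ is simple or simply connected, then $g$ is isometric to $g_B$.
\item[(b)] If the universal cover of $G$ is $K^n$, then $g$ is a tree metric.
\end{enumerate}
\end{theorem}

Gordon, Schueth and Sutton~\cite[\S3]{GSS} also conjectured a positive answer to Question~\ref{question} for simple groups.
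We do not settle that conjecture, since Theorem~\ref{thm:converse} uses the spectra on forms.

The idea of the construction is as follows.
By Sunada's method~\cite{Sunada85}, two central subgroups $\Gamma,\Gamma'$ of a simply connected group $\wG$ that agree element by element, up to isometries, give isospectral bi-invariant metrics on the two groups $\wG/\Gamma$ and $\wG/\Gamma'$.
We show that in suitable cases the second manifold is also the first group, equipped with a left-invariant metric that is not bi-invariant.

Several ingredients are classical.
Left-invariant metrics on non-simple groups that are isometric to bi-invariant ones go back at least to Ozeki~\cite{Ozeki77}, and they occur as reducible metrics on Ledger--Obata spaces (see \cite{NikolayevskyNikonorov}).
The subgroups in Theorem~\ref{thm:main} come from the known isospectral lattices in dimensions six (\cite[Lecture~2]{Conway97}) and four (\cite{ConwaySloane92}, \cite{CervinoHein}); we verify all the properties we need.
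Theorem~\ref{thm:converse} rests on a theorem of Donnelly~\cite{Donnelly74}.

\section{Spectra of twisted left-invariant metrics}\label{sec:preliminaries}

Let $\wG=K_1\times\dots\times K_n$, where each $K_i$ is compact, simply connected and simple, and let $Z$ be the center of $\wG$.
The connected groups with universal cover $\wG$ are the quotients $\wG/\Gamma$ with $\Gamma\subset Z$ a subgroup.
An inner product on the Lie algebra defines a left-invariant metric on each of them, and we use one symbol for all these metrics.
A bi-invariant metric is a product of positive multiples of the Killing metrics of the factors.

Consider homomorphisms $\varphi_i:\wG\to K_i$, $1\leq i\leq n$.
We assume that the indices can be ordered so that each $\varphi_i(x)$ depends only on the coordinates $x_j$ with $j$ preceding $i$.
The associated \emph{twist} is the map
\begin{equation}\label{eq:twist}
\Phi:\wG\longrightarrow\wG,\qquad \Phi(x)_i=x_i\,\varphi_i(x)^{-1}.
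\end{equation}
It is a diffeomorphism, because the coordinates of $x$ can be recovered from $\Phi(x)$ one at a time.

\begin{lemma}\label{lem:twist}
Let $g_0$ be a bi-invariant metric on $\wG$ and let $\Phi$ be a twist.
Then $\Phi^*g_0$ is left-invariant.
If $\Gamma\subset Z$ is a subgroup and every $\varphi_i(\Gamma)$ is central in $K_i$, then $\Phi(\Gamma)$ is a subgroup of $Z$, and $\Phi$ induces an isometry
\[
(\wG/\Gamma,\Phi^*g_0)\longrightarrow(\wG/\Phi(\Gamma),g_0).
\]
\end{lemma}

\begin{proof}
For $a,x\in\wG$ we have
\begin{equation}\label{eq:equivariance}
\Phi(ax)_i=a_i\,\Phi(x)_i\,\varphi_i(a)^{-1}.
\end{equation}
Thus $\Phi$ conjugates each left translation to the composition of a left and a right translation, which is an isometry of $g_0$.
This proves the first assertion.

For $z\in\Gamma$, the element $\Phi(z)$ is central, and \eqref{eq:equivariance} becomes $\Phi(zx)=\Phi(z)\Phi(x)$.
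Hence $\Phi|_\Gamma$ is a homomorphism, and $\Phi$ maps the $\Gamma$-orbits onto the $\Phi(\Gamma)$-orbits.
\end{proof}

An important special case is $\wG=K^n$.
Take a tree on the vertex set $\{0,1,\dots,n\}$, rooted at $0$, and let $\pi(i)$ be the parent of the vertex $i\geq1$.
Given automorphisms $\theta_1,\dots,\theta_n$ of $K$, we obtain the twist
\begin{equation}\label{eq:tree}
\Phi(x)_i=x_i\,\theta_i(x_{\pi(i)})^{-1},\qquad\text{where } x_0=e.
\end{equation}
We call $\Phi^*g_B$ a \emph{tree metric}.
Lemma~\ref{lem:twist} applies to these twists for every $\Gamma\subset Z$.

The next lemma is an instance of Sunada's method~\cite{Sunada85}.

\begin{lemma}\label{lem:sunada}
Let $g_0$ be bi-invariant and let $\beta:\Gamma\to\Gamma'$ be a bijection between subgroups of $Z$.
Assume that, for each $z\in\Gamma$, the element $\beta(z)$ is obtained from $z$ by inverting some coordinates and permuting coordinates that belong to identical factors $(K_i,g_0)$.
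Then $(\wG/\Gamma,g_0)$ and $(\wG/\Gamma',g_0)$ are Hodge isospectral.
\end{lemma}

\begin{proof}
The inversions and permutations that take $z$ to $\beta(z)$ define an isometry $s$ of $(\wG,g_0)$.
Since $z$ is central, $s(zx)=\beta(z)s(x)$ for all $x$.
The translations by $z$ and by $\beta(z)$ are therefore conjugate in the isometry group, so they have the same trace on every eigenspace $E$ of the Hodge Laplacian of $\wG$ in a given degree.
It follows that
\[
\dim E^\Gamma=\frac1{|\Gamma|}\sum_{z\in\Gamma}\tr(z|_E)
=\frac1{|\Gamma'|}\sum_{z\in\Gamma}\tr(\beta(z)|_E)=\dim E^{\Gamma'}.
\]
These dimensions are the multiplicities of the eigenvalue on the two quotients.
\end{proof}

To tell the quotients apart we use the following standard fact.

\begin{lemma}\label{lem:isometries}
Let $g_0,g_0'$ be bi-invariant, and assume that $(\wG/\Gamma,g_0)$ and $(\wG/\Gamma',g_0')$ are isometric.
Then there are a permutation $\sigma$ and maps $f_i:K_i\to K_{\sigma(i)}$ such that the map $F$ given by $F(x)_{\sigma(i)}=f_i(x_i)$ sends $\Gamma$ onto $\Gamma'$.
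Each $f_i$ is an isomorphism, or an isomorphism composed with the inversion.
\end{lemma}

\begin{proof}
After composing with a translation, the isometry lifts to an isometry $F:(\wG,g_0)\to(\wG,g_0')$ with $F(e)=e$ and $F(\Gamma)=\Gamma'$.
By uniqueness of the de Rham decomposition, $F$ is a product of isometries $f_i:K_i\to K_{\sigma(i)}$ with $f_i(e)=e$.

The identity component of the isometry group of $K_i$ consists of the maps $x\mapsto axb^{-1}$ (see \cite[Ch.~V, Thm.~4.1]{Helgason}).
Conjugation by $f_i$ thus gives an isomorphism $\mathfrak k_i\oplus\mathfrak k_i\to\mathfrak k_{\sigma(i)}\oplus\mathfrak k_{\sigma(i)}$.
Composing $f_i$ with the inversion if necessary, we may assume that it preserves the order of the two simple ideals.
Then $f_i(ax)=\theta(a)f_i(x)$ for some isomorphism $\theta:K_i\to K_{\sigma(i)}$.
Taking $x=e$ gives $f_i=\theta$.
\end{proof}

When a prime $p$ divides the order of the center of $K$, we identify $\F_p$ with a fixed central subgroup of order $p$.
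Linear codes in $\F_p^n$ then become central subgroups of $K^n$.
The \emph{weight} of a word is its number of non-zero coordinates, and the \emph{weight enumerator} of a code $\Gamma$ is $W_\Gamma(y)=\sum_{z\in\Gamma}y^{\op{wt}(z)}$.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\wG=\SU(2)^6$, whose center is $\F_2^6$, and set
\[
\Gamma=\{(a,a,b,b,c,c):a,b,c\in\F_2\}.
\]
Then $\wG/\Gamma=\SO(4)^3$.
The map
\[
\Phi(x)=(x_1,\;x_2x_5^{-1},\;x_3,\;x_4x_5^{-1},\;x_5x_1^{-1},\;x_6x_1^{-1})
\]
is the twist of the tree with $\pi(1)=\pi(3)=0$, $\pi(5)=\pi(6)=1$ and $\pi(2)=\pi(4)=5$.
The tree metric $g=\Phi^*g_B$ is given by \eqref{eq:explicit}.
By Lemma~\ref{lem:twist}, $(\SO(4)^3,g)$ is isometric to $(\wG/\Gamma',g_B)$, where
\[
\Gamma'=\{(a,\,a+c,\,b,\,b+c,\,a+c,\,a+c):a,b,c\in\F_2\}.
\]
The non-zero words of both codes are listed in Table~\ref{table:codes}.

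\begin{table}[ht]
\caption{The non-zero words of $\Gamma$ and $\Gamma'$.}\label{table:codes}
$
\begin{array}{ccc}
\text{weight}&\Gamma&\Gamma'\\ \hline
2&110000,\ 001100,\ 000011&101000,\ 100100,\ 001100\\
4&001111,\ 110011,\ 111100&010111,\ 011011,\ 110011\\
6&111111&111111
\end{array}
$
\end{table}

The two codes have the same weight enumerator, and binary words of equal weight differ by a permutation.
By Lemma~\ref{lem:sunada}, $g$ is Hodge isospectral to $g_B$.

Suppose that $g$ were isometric to a bi-invariant metric on $\wG/\Gamma$.
By Lemma~\ref{lem:isometries}, a permutation of the coordinates would send $\Gamma$ to $\Gamma'$.
This is impossible, since the three words of weight $2$ are linearly independent in $\Gamma$ and add up to zero in $\Gamma'$.
\end{proof}

For part (b) no permutations are available, so we need subgroups that agree element by element up to signs alone.
Let
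\[
C=\{(a,\,b,\,a+b,\,a-b):a,b\in\F_3\}
\]
be the tetracode.
Let $D\subset(\Z/4)^4$ be the group of vectors whose four entries have the same parity, and consider its subgroups
\[
D^+=\Big\{d\in D:\sum_i d_i=0\Big\},\qquad
D^-=\Big\{d\in D:\sum_i d_i=2d_1\Big\}.
\]
They are distinct, since $(1,1,1,1)\in D^+\smallsetminus D^-$.
Using $\Z/12=\F_3\times\Z/4$, we define
\[
\Gamma^\pm=C\times D^\pm\subset(\Z/12)^4.
\]
These are, up to coordinates, the reductions modulo $12$ of the lattices of Conway and Sloane~\cite{ConwaySloane92}.

\begin{lemma}\label{lem:tetra}
\leavevmode
\begin{enumerate}
\item[(i)] There is a bijection $\Gamma^+\to\Gamma^-$ that sends each element to a vector obtained from it by changing the sign of one coordinate.
\item[(ii)] No fixed sign change $\varepsilon\in\{\pm1\}^4$ sends $\Gamma^+$ to $\Gamma^-$.
\item[(iii)] The map $k\mapsto(k_1,k_2,k_3,k_4-6k_1)$ sends $\Gamma^+$ onto $\Gamma^-$.
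\end{enumerate}
\end{lemma}

\begin{proof}
For $d\in D$ we have $-d_j=d_j+2d_1$ for every $j$.
Changing the sign of any one coordinate therefore adds $2d_1$ to $\sum_i d_i$ and leaves $2d_1$ unchanged.
Hence it interchanges $D^+$ and $D^-$.

Every word $c\in C$ has a zero coordinate: if $a$ and $b$ are both non-zero, then $b=\pm a$.
Let $j(c)$ be the position of the first one.
Changing the sign of the coordinate $j(c)$ maps $\{c\}\times D^+$ bijectively onto $\{c\}\times D^-$.
This proves (i).

If $\varepsilon\Gamma^+=\Gamma^-$, then $\varepsilon C=C$.
This means that $\varepsilon_3(a+b)=\varepsilon_1a+\varepsilon_2b$ and $\varepsilon_4(a-b)=\varepsilon_1a-\varepsilon_2b$ for all $a,b\in\F_3$.
Thus all four signs agree, and $\varepsilon\Gamma^+=\Gamma^+\neq\Gamma^-$, a contradiction.
This proves (ii).

The map in (iii) is the identity modulo $3$.
Modulo $4$ it replaces $d_4$ by $d_4+2d_1$, which on $D$ is the sign change of the fourth coordinate.
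\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\wG=\SU(12)\times\SU(24)\times\SU(36)\times\SU(924)$ and $\zeta=e^{2\pi i/12}$.
All four matrix sizes are divisible by $12$, so
\[
k\longmapsto(\zeta^{k_1}I,\zeta^{k_2}I,\zeta^{k_3}I,\zeta^{k_4}I)
\]
embeds $(\Z/12)^4$ in the center of $\wG$.
Set $G=\wG/\Gamma^+$.

Since $\binom{12}{6}=924$, the representation $\bigwedge^6\C^{12}$ gives a homomorphism $\varphi:\SU(12)\to\SU(924)$.
It satisfies $\varphi(\zeta I)=\zeta^6I$.
Consider the twist
\[
\Phi(x)=(x_1,\;x_2,\;x_3,\;x_4\,\varphi(x_1)^{-1}).
\]
By Lemma~\ref{lem:tetra}(iii), $\Phi(\Gamma^+)=\Gamma^-$.

Now let $g_0$ be any bi-invariant metric on $G$.
By Lemma~\ref{lem:twist}, the metric $g=\Phi^*g_0$ is left-invariant, and $(G,g)$ is isometric to $(\wG/\Gamma^-,g_0)$.
Lemmas~\ref{lem:sunada} and \ref{lem:tetra}(i) show that $g$ is Hodge isospectral to $g_0$.

Suppose that $g$ were isometric to a bi-invariant metric on $G$, and apply Lemma~\ref{lem:isometries}.
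The permutation $\sigma$ is trivial, because the four factors are pairwise non-isomorphic.
An automorphism of $\SU(N)$ is inner up to complex conjugation, so each $f_i$ acts on the center as the identity or as the inversion.
A sign change would thus send $\Gamma^+$ to $\Gamma^-$, contradicting Lemma~\ref{lem:tetra}(ii).
\end{proof}

\section{Counting isospectral metrics}\label{sec:count}

We begin with the lower bound in Theorem~\ref{thm:count}.
The plan is to build a large family of codes, any two of which are related by a twist, and to show that the family has few weight enumerators.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:count}]
A list $v=(v_1,\dots,v_n)$ of vectors spanning an $\F_p$-vector space $V$ defines the code
\[
\Gamma(v)=\{(\xi(v_1),\dots,\xi(v_n)):\xi\in V^*\}\subset\F_p^n,
\]
which is isomorphic to $V^*$.
The twist \eqref{eq:tree} with all $\theta_i=\op{Id}$ sends $\Gamma(v)$ to $\Gamma(v')$, where $v_i'=v_i-v_{\pi(i)}$ and $v_0=0$.

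Let $n$ be large.
Define integers $s$ and $N$ by
\[
p^s\leq\frac{n}{\log n}<p^{s+1},\qquad N=\Big\lfloor\frac{n-p^s}{p-1}\Big\rfloor.
\]
Choose non-zero, pairwise non-proportional vectors $w_1,\dots,w_N$ in a space of dimension $\lceil\log_pn\rceil+1$, and let $W$ be their span.
Put $U=\F_p^s$ and $V=U\oplus W$, so that $k:=\dim V=O(\log n)$.
For $u=(u_1,\dots,u_N)\in U^N$, let $v(u)$ be the list consisting, in a fixed order, of
\begin{itemize}
\item the $p^s$ elements of $U$;
\item the vectors $c(u_j+w_j)$, for $c\in\F_p^\times$ and $1\leq j\leq N$;
\item enough zeros to make $n$ entries.
\end{itemize}
This list spans $V$.
We write $\Gamma_u=\Gamma(v(u))$.

\smallskip
\emph{Step 1: any two of these codes are related by a twist.}
Let $u^0,u\in U^N$.
In the list $v(u^0)$, let the parent of the entry $c(u_j^0+w_j)$ be the entry $c(u_j^0-u_j)$ of the first block, and let all other entries have parent $0$.
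The twist of this tree sends $\Gamma_{u^0}$ to $\Gamma_u$.
By Lemma~\ref{lem:twist}, every $(K^n/\Gamma_u,g_B)$ is isometric to a left-invariant metric on the single group $K^n/\Gamma_{u^0}$.

\smallskip
\emph{Step 2: many of them are Hodge isospectral.}
Multiplication by $\F_p^\times$ permutes the entries of $v(u)$, so all non-zero symbols occur equally often in each word of $\Gamma_u$.
Two words of equal weight, in $\Gamma_u$ and $\Gamma_{u'}$, therefore differ by a permutation.
By Lemma~\ref{lem:sunada}, codes in the family with the same weight enumerator give Hodge isospectral quotients.

If $\xi\in V^*$ vanishes on $U$, the weight of the corresponding word does not depend on $u$.
Otherwise this weight is $(p-1)(p^{s-1}+m_u(\xi))$, where
\[
m_u(\xi)=\#\{j:\xi(u_j+w_j)\neq0\}.
\]
For such a $\xi$ and a uniformly random $u$, the variable $m_u(\xi)$ is binomial with parameters $N$ and $1-1/p$.
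Hoeffding's inequality~\cite{Hoeffding63} gives
\[
\op{Prob}\big(|m_u(\xi)-(1-1/p)N|>N^{2/3}\big)\leq 2\exp(-2N^{1/3}).
\]
There are only $p^k=n^{O(1)}$ functionals.
Hence, for at least half of all $u\in U^N$, every $m_u(\xi)$ with $\xi|_U\neq0$ lies in one fixed set of at most $2N^{2/3}+1$ integers.
The number of weight enumerators arising from these $u$ is at most
\[
(p^k+1)^{2N^{2/3}+1}=e^{o(n)}.
\]
Consequently, there is a set $S\subset U^N$ with $|S|\geq p^{sN}e^{-o(n)}$ on which the weight enumerator is constant.

\smallskip
\emph{Step 3: few of them are isometric.}
Suppose that $(K^n/\Gamma_u,g_B)$ and $(K^n/\Gamma_{u'},g_B)$ are isometric, and write $v=v(u)$ and $v'=v(u')$.
The map $F$ of Lemma~\ref{lem:isometries} restricts to a group isomorphism $\Gamma_u\to\Gamma_{u'}$.
After identifying both codes with $V^*$, this is the transpose of some $A\in\GL(V)$.
Thus
\[
f_i(\xi(v_i))=\xi(Av'_{\sigma(i)})\qquad\text{for all $\xi\in V^*$ and all $i$.}
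\]
The vectors $v_i$ and $Av'_{\sigma(i)}$ are then annihilated by the same functionals, so they span the same subspace.

It follows that $u$ and $A$ determine the set of lines spanned by the entries of $v'$.
This set determines $u'$: exactly one of its lines projects onto $\F_pw_j$, and that line is spanned by $u_j'+w_j$.
Each isometry class therefore arises from at most $|\GL(V)|\leq p^{k^2}=e^{o(n)}$ values of $u$.

\smallskip
Finally, fix $u^0\in S$.
By the three steps, the group $K^n/\Gamma_{u^0}$ carries at least $p^{sN}e^{-o(n)}$ pairwise non-isometric left-invariant metrics that are Hodge isospectral to its Killing metric.
Since $s\log p=(1-o(1))\log n$ and $N=(1-o(1))n/(p-1)$, the bound follows.
\end{proof}

For the converse we use the following result.

\begin{theorem}[Donnelly~\cite{Donnelly74}]\label{thm:Donnelly}
If two closed Riemannian manifolds are Hodge isospectral and one of them is a locally symmetric Einstein manifold, then so is the other.
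\end{theorem}

We also need some facts on homotopy groups (see \cite{Onishchik94}).
A compact simply connected simple group $K$ has $\pi_2(K)=0$ and $\pi_3(K)=\Z$.
A non-trivial homomorphism between two such groups acts on $\pi_3$ as multiplication by a positive integer, its Dynkin index.
In particular, automorphisms act trivially on $\pi_3$.

\begin{proposition}\label{prop:symmetric}
Let $g$ be a locally symmetric left-invariant metric on $\wG=K_1\times\dots\times K_n$ with $\op{Ric}_g=\frac14g$.
Then $(\wG,g)$ is isometric to $(\wG,g_B)$.
If $\wG=K^n$, then $g$ is a tree metric.
\end{proposition}

\begin{proof}
Being compact and simply connected, $(\wG,g)$ is a product of irreducible symmetric spaces of compact type.
Each factor is either a simply connected simple group with a bi-invariant metric, or a quotient $I/H$, where $I$ is simply connected and simple and $H$ is connected of positive dimension.

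For a factor of the second kind, $\pi_1(H)\simeq\pi_2(I/H)=0$, because $\pi_2(\wG)=0$.
Thus $H$ is semisimple and $\pi_3(H)\to\pi_3(I)$ is non-zero, so $\pi_3(I/H)$ is finite.
Since $\pi_3(\wG)=\Z^n$, there are exactly $n$ factors $L_1,\dots,L_n$ of the first kind.
We obtain an isometry
\[
\Psi:(\wG,g)\longrightarrow L_1\times\dots\times L_n\times M,
\]
where $\pi_3(M)$ is finite.
We may assume that $\Psi(e)_j=e$ for $1\leq j\leq n$.

The left translations of $\wG$ form a connected group of isometries, so they act on each factor separately.
As $\wG$ is simply connected, the action on $L_j$ has the form $y\mapsto\alpha_j(x)\,y\,\beta_j(x)^{-1}$ for homomorphisms $\alpha_j,\beta_j:\wG\to L_j$.
Hence
\[
\Psi(x)_j=\alpha_j(x)\,\beta_j(x)^{-1}.
\]
The matrix $P$ of the induced map $\pi_3(\wG)\to\pi_3(L_1\times\dots\times L_n)$ is non-singular.
Its entry $P_{ji}$ is the index of $\alpha_j|_{K_i}$ minus the index of $\beta_j|_{K_i}$, where a trivial homomorphism has index $0$.

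After renumbering the $L_j$, all diagonal entries of $P$ are non-zero.
For every $i$ there is then a non-trivial homomorphism $K_i\to L_i$, so $\dim K_i\leq\dim L_i$.
Comparing total dimensions, we see that $M$ is a point and $L_i\simeq K_i$ for all $i$.
The Einstein constant $\frac14$ forces each $L_i$ to carry its Killing metric.
This proves the first assertion.

Now let $\wG=K^n$.
A homomorphism $K^n\to K$ has the form $x\mapsto\theta(x_a)$, with $\theta$ an automorphism and $0\leq a\leq n$, where $x_0=e$.
Indeed, each factor maps trivially or isomorphically, and the images of different factors commute.
Let $a(j)$ and $b(j)$ be the indices attached in this way to $\alpha_j$ and $\beta_j$.
The $j$-th row of $P$ is $e_{a(j)}-e_{b(j)}$, where $e_1,\dots,e_n$ is the standard basis and $e_0=0$.

Since the rows are linearly independent, the graph on $\{0,\dots,n\}$ with the $n$ edges $\{a(j),b(j)\}$ has no loops, repeated edges or cycles.
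It is therefore a tree.
When we root it at $0$, each edge is $\{i,\pi(i)\}$ for a unique $i\geq1$.
Composing $\Psi$ with a permutation of the factors, and with inversions and automorphisms of the factors, we bring it to the form \eqref{eq:tree}.
All these maps preserve $g_B$, so $g=\Psi^*g_B$ is a tree metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse} and of the upper bound in Theorem~\ref{thm:count}]
The Killing metric is symmetric and has Einstein constant $\frac14$.
By Theorem~\ref{thm:Donnelly}, $g$ is locally symmetric and Einstein.
Its Einstein constant is also $\frac14$, since the spectrum determines the volume and the total scalar curvature.
Proposition~\ref{prop:symmetric} now gives (b), and gives (a) for simply connected $G$.
If $G$ is simple, then $n=1$ and the only tree metric is $g_B$.

By Lemma~\ref{lem:twist}, the isometry class of a tree metric on $K^n/\Gamma$ is determined by $\Phi(\Gamma)$.
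This subgroup depends only on the tree and on the classes of the $\theta_i$ in the outer automorphism group of $K$, which has order at most $6$.
By Cayley's formula there are $(n+1)^{n-1}$ trees, and the upper bound follows.
\end{proof}

When the center of $K$ has order two, as for the symplectic groups, the classification becomes purely combinatorial.

\begin{theorem}\label{thm:classification}
Assume that the center of $K$ has order two, and let $G=K^n/\Gamma$ for a binary code $\Gamma$.
\begin{enumerate}
\item[(a)] The left-invariant metrics on $G$ that are Hodge isospectral to $g_B$ are exactly the tree metrics $\Phi^*g_B$ with $W_{\Phi(\Gamma)}=W_\Gamma$.
\item[(b)] Two tree metrics on $G$ are isometric if and only if their codes $\Phi(\Gamma)$ differ by a permutation of the coordinates.
\item[(c)] If $n\leq5$, all the metrics in \textup{(a)} are isometric to $g_B$.
For $n=6$ this fails for a suitable $\Gamma$.
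\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Lemmas~\ref{lem:twist} and \ref{lem:isometries}.
By Theorem~\ref{thm:converse} and Lemmas~\ref{lem:twist} and \ref{lem:sunada}, part (a) reduces to showing that the spectrum of $(K^n/\Gamma,g_B)$ determines $W_\Gamma$.

Let $\Delta$ be the Laplace--Beltrami operator of $(K,g_B)$ and let $z$ be the non-trivial central element of $K$.
Put $h_0(t)=\tr(e^{-t\Delta})$ and $h_1(t)=\tr(z\,e^{-t\Delta})$.
The heat trace of $K^n/\Gamma$ equals
\[
|\Gamma|^{-1}\,h_0(t)^n\,W_\Gamma\big(h_1(t)/h_0(t)\big).
\]
The continuous function $h_1/h_0$ is less than $1$ and tends to $1$ as $t\to\infty$, so it takes infinitely many values.
The heat trace thus determines the polynomial $W_\Gamma/|\Gamma|$, and hence $W_\Gamma$, because $W_\Gamma(0)=1$.

For (c), a binary code of given length and dimension at most two is determined, up to a permutation, by the weights of its words.
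If $n\leq5$, then either the code or its dual has dimension at most two, and the weight enumerator of a code determines that of its dual by the MacWilliams identity (see \cite[Ch.~5]{MacWilliamsSloane}).
For $n=6$, the proof of Theorem~\ref{thm:main}(a) applies with $K$ in place of $\SU(2)$.
\end{proof}

\begin{remark}
All our examples are symmetric spaces, and they differ only in the position of the fundamental group inside the center of $\wG$.
By Theorem~\ref{thm:converse}, a left-invariant metric on a simple or simply connected group that is isospectral but not isometric to the Killing metric would have to be distinguished from it by the spectrum on forms of some positive degree.
In particular, it could not be produced by Sunada's construction with finite covers.
The methods of this paper do not decide whether such a metric exists.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLP}
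R.G. Bettiol, E.A. Lauret and P. Piccione,
\emph{The first eigenvalue of a homogeneous CROSS},
J. Geom. Anal. \textbf{32} (2022), Paper No.~76.

\bibitem{CervinoHein}
J.M. Cervi\~no and G. Hein,
\emph{The Conway--Sloane tetralattice pairs are non-isometric},
Adv. Math. \textbf{228} (2011), 153--166.

\bibitem{Conway97}
J.H. Conway,
\emph{The sensual (quadratic) form},
Carus Math. Monogr. 26, Math. Assoc. America, 1997.

\bibitem{ConwaySloane92}
J.H. Conway and N.J.A. Sloane,
\emph{Four-dimensional lattices with the same theta series},
Internat. Math. Res. Notices (1992), no.~4, 93--96.

\bibitem{Donnelly74}
H. Donnelly,
\emph{Symmetric Einstein spaces and spectral geometry},
Indiana Univ. Math. J. \textbf{24} (1974/75), 603--606.

\bibitem{GSS}
C.S. Gordon, D. Schueth and C.J. Sutton,
\emph{Spectral isolation of bi-invariant metrics on compact Lie groups},
Ann. Inst. Fourier \textbf{60} (2010), 1617--1628.

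\bibitem{GordonSutton10}
C.S. Gordon and C.J. Sutton,
\emph{Spectral isolation of naturally reductive metrics on simple Lie groups},
Math. Z. \textbf{266} (2010), 979--995.

\bibitem{Helgason}
S. Helgason,
\emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, 1978.

\bibitem{Hoeffding63}
W. Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Lauret19}
E.A. Lauret,
\emph{Spectral uniqueness of bi-invariant metrics on symplectic groups},
Transform. Groups \textbf{24} (2019), 1157--1164.

\bibitem{LauretRodriguez}
E.A. Lauret and J.S. Rodr\'iguez,
\emph{Spectrally distinguishing symmetric spaces I},
arXiv:2311.09719.

\bibitem{LinSchmidtSutton}
S. Lin, B. Schmidt and C.J. Sutton,
\emph{Geometric structures and the Laplace spectrum, part II},
Trans. Amer. Math. Soc. \textbf{374} (2021), 8483--8530.

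\bibitem{MacWilliamsSloane}
F.J. MacWilliams and N.J.A. Sloane,
\emph{The theory of error-correcting codes},
North-Holland, 1977.

\bibitem{NikolayevskyNikonorov}
Y. Nikolayevsky and Yu.G. Nikonorov,
\emph{On invariant Riemannian metrics on Ledger--Obata spaces},
arXiv:1707.07115.

\bibitem{Onishchik94}
A.L. Onishchik,
\emph{Topology of transitive transformation groups},
Johann Ambrosius Barth, 1994.

\bibitem{Ozeki77}
H. Ozeki,
\emph{On a transitive transformation group of a compact group manifold},
Osaka J. Math. \textbf{14} (1977), 519--531.

\bibitem{Schueth01}
D. Schueth,
\emph{Isospectral manifolds with different local geometries},
J. Reine Angew. Math. \textbf{534} (2001), 41--94.

\bibitem{Sunada85}
T. Sunada,
\emph{Riemannian coverings and isospectral manifolds},
Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{Tanno73}
S. Tanno,
\emph{Eigenvalues of the Laplacian of Riemannian manifolds},
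T\^ohoku Math. J. (2) \textbf{25} (1973), 391--403.

\end{thebibliography}

\end{document}
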